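\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\one}{\mathbf 1}

\title{The sharp density threshold for maximal curvature\\ and local matchings of amply regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lin--Lu--Yau curvature of an amply regular graph with parameters $(n,d,\alpha,\beta)$ is at most $\frac{2+\alpha}{d}$. We prove that every edge attains this value if $d<2\beta$, with no further hypothesis, and we determine the curvature when $d=2\beta$. An infinite family of strongly regular graphs shows that the inequality $d<2\beta$ cannot be relaxed. It follows that every strongly regular graph other than the pentagon has maximal curvature or has a complement with maximal curvature. Beyond the threshold, we obtain a sharp lower bound for strongly regular graphs with $\alpha=\beta$, and an approximate version when $\alpha$ is close to $\beta$. We also show that $\beta>\alpha\geq1$ does not force maximal curvature.
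\end{abstract}

\section{Introduction}

Optimal transport gives a way to speak of Ricci curvature on a graph. Ollivier \cite{Ollivier09} defined such a curvature by comparing the distance between two points with the transport distance between the random walks issuing from them. We work with the variant due to Lin, Lu, and Yau \cite{LLY11}, and write $\kappa(x,y)$ for its value on an edge $xy$.

This curvature has become a useful tool for graphs with local regularity, where it yields diameter and eigenvalue estimates \cite{CHLZ,HLX24}. An \emph{amply regular graph} with parameters $(n,d,\alpha,\beta)$ is a $d$-regular graph on $n$ vertices in which the number of common neighbors is $\alpha$ for vertices at distance $1$ and $\beta$ for vertices at distance $2$. We always take it to be finite, connected and not complete. It is \emph{strongly regular} if its diameter is $2$.

Let $\Gamma(x)$ be the set of neighbors of $x$. For an edge $xy$, put
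\[
\Delta_{xy}:=\Gamma(x)\cap\Gamma(y),\quad N_x:=\Gamma(x)\setminus(\Delta_{xy}\cup\{y\}),\quad N_y:=\Gamma(y)\setminus(\Delta_{xy}\cup\{x\}),
\]
and let $H_{xy}$ be the bipartite graph on $N_x\cup N_y$ formed by the edges between $N_x$ and $N_y$. The following is a special case of \cite[Proposition 2.7]{CKKLMP20}.

\begin{theorem}[\cite{CKKLMP20}]\label{thm:upper}
Every edge $xy$ of an amply regular graph with parameters $(n,d,\alpha,\beta)$ satisfies $\kappa(x,y)\leq\frac{2+\alpha}{d}$, with equality if and only if $H_{xy}$ has a perfect matching.
\end{theorem}

We say that the graph has \emph{maximal curvature} if equality holds on every edge, and we ask which parameters force this. Huang, Liu, and Xia \cite[Proposition 3.6]{HLX24} showed that $d\leq2\beta-\alpha-1$ suffices. Chen, Hu, Liu, and Zhang \cite{CHLZ} proved that
\begin{equation}\label{eq:CHLZ}
\kappa(x,y)\geq\frac1d\left(2+\left\lceil\frac{\alpha(\beta-\alpha)}{\beta-1}\right\rceil\right)\qquad\text{if }1\neq\beta\geq\alpha,
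\end{equation}
so that $\beta>\alpha^2-\alpha+1$ suffices as well. Several classical families are treated in \cite{MP26}. Bonini et al.\ \cite{BCDDFP20} conjectured that conference graphs other than the pentagon have maximal curvature. Chen, Liu, and Zhang settled this conjecture with the help of the next theorem, which is our starting point.

\begin{theorem}[\cite{CLZ}]\label{thm:CLZ}
An amply regular graph with parameters $(n,d,\alpha,\beta)$ has maximal curvature if $n<3d-2\alpha$ and, in addition, one of the following holds:
\begin{itemize}
\item[(1)] $\beta=\alpha+1$ and $d>\alpha+\sqrt{6\alpha+\frac14}+\frac32$;
\item[(2)] $\beta\geq\alpha+2$ and $d\geq\frac32\beta+\frac12\sqrt{4\alpha^2-3\beta^2+28\beta}$;
\item[(3)] $\beta\geq\frac{2\sqrt3}{3}\alpha+7$.
\end{itemize}
\end{theorem}

A refined list of five conditions appears in the second arXiv version of \cite{CLZ}. As observed in \cite{CLZ}, the hypothesis $n<3d-2\alpha$ implies $d\leq2\beta$. Our main result determines the curvature throughout the range $d\leq2\beta$, whatever the values of $n$ and $\alpha$.

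\begin{theorem}\label{thm:main}
Let $G$ be an amply regular graph with parameters $(n,d,\alpha,\beta)$, and let $xy$ be an edge of $G$.
\begin{itemize}
\item[(i)] If $d<2\beta$, then $\kappa(x,y)=\frac{2+\alpha}{d}$.
\item[(ii)] If $d=2\beta$, $\beta>\alpha$, and $G$ is not a cycle, then $\kappa(x,y)=\frac{2+\alpha}{d}$.
\item[(iii)] If $d=2\beta$ and $\beta\leq\alpha$, then $\kappa(x,y)=\frac{1+\alpha}{d}$ if $H_{xy}$ has an isolated vertex, and $\kappa(x,y)=\frac{2+\alpha}{d}$ otherwise.
\end{itemize}
\end{theorem}

Parts (i) and (ii) contain Theorem \ref{thm:CLZ} and the theorem on conference graphs. The exceptional value in (iii) occurs for infinitely many graphs, so (i) is best possible even for large $d$.

\begin{theorem}\label{thm:examples}
\leavevmode
\begin{itemize}
\item[(i)] Let $N=4^k$ with $k\geq2$. There is a strongly regular graph with
\[
n=2N^2+N-1,\qquad d=2\beta=(N-1)(N+2),\qquad\alpha=\beta+\tfrac N2-2
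\]
that has an edge of curvature $\frac{1+\alpha}{d}$.
\item[(ii)] There is a strongly regular graph with parameters $(26,10,3,4)$ that does not have maximal curvature.
\end{itemize}
\end{theorem}

The graphs in (i) satisfy $n=3d-2\alpha-1$, and the graph in (ii) satisfies condition (1). Thus Theorem \ref{thm:CLZ} becomes false if either the list (1)--(3) or the bound on $n$ is simply deleted. Part (ii) also shows that $\beta>\alpha\geq1$ does not imply maximal curvature.

Complementation exchanges the ranges $d<2\beta$ and $d>2\beta$. This gives a statement that involves no parameters.

\begin{corollary}\label{cor:complement}
If $G$ is a strongly regular graph other than the pentagon, then $G$ or its complement has maximal curvature.
\end{corollary}

We next estimate how much curvature can be lost when $d>2\beta$. For $\alpha=\beta$, the bound \eqref{eq:CHLZ} gives only $\frac2d$. We prove the following sharp estimate.

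\begin{theorem}\label{thm:equal}
Every edge $xy$ of a strongly regular graph with parameters $(n,d,\alpha,\beta)$ and $\alpha=\beta$ satisfies
\[
\kappa(x,y)\geq\frac{3+\alpha}{d}-\frac1\beta.
\]
For every prime power $q$, equality holds on an edge of some strongly regular graph with parameters $(q^2(q+2),q(q+1),q,q)$.
\end{theorem}

Let $\delta(x,y)$ be the number of vertices of $N_x$ missed by a maximum matching of $H_{xy}$. For strongly regular graphs, $\kappa(x,y)=\frac{2+\alpha-\delta(x,y)}{d}$ by \cite{BCDDFP20}, so Theorem \ref{thm:equal} says that $\beta\,\delta(x,y)\leq d-\beta$. This inequality can fail when $\alpha>\beta$ (Example \ref{ex:Chang}), but it holds in general with an error term.

\begin{theorem}\label{thm:general}
Every edge $xy$ of an amply regular graph with parameters $(n,d,\alpha,\beta)$ satisfies
\[
\bigl(\beta-16(|\alpha-\beta|+1)\bigr)\,\delta(x,y)\leq d-\beta.
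\]
\end{theorem}

Consequently, the parameters of a dense strongly regular graph leave only boundedly many possible values for its curvature.

\begin{corollary}\label{cor:dense}
For every integer $K\geq2$ there is $d_0$ such that every edge $xy$ of a strongly regular graph with $d_0\leq d\leq K\beta$ satisfies
\[
\frac{3+\alpha-K}{d}\leq\kappa(x,y)\leq\frac{2+\alpha}{d}.
\]
\end{corollary}

The plan of counting common neighbors of a set that violates Hall's condition comes from \cite{CLZ}, as does the parity argument for Theorem \ref{thm:main}(ii). We replace the discriminant computations there by linear estimates, and we reach $\alpha\geq\beta$ through the integrality of the eigenvalues. Theorems \ref{thm:equal} and \ref{thm:general} rest on a local inequality in the spirit of Haemers' bound for two sets with no edges between them \cite{Haemers95}.

Section \ref{sec:prelim} collects the background. Section \ref{sec:main} contains the proofs of Theorem \ref{thm:main}, Theorem \ref{thm:examples}, and Corollary \ref{cor:complement}. The remaining results are proved in Section \ref{sec:beyond}.

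\section{Preliminaries}\label{sec:prelim}

\subsection{Lin--Lu--Yau curvature and local matchings}

Let $G=(V,E)$ be a connected $d$-regular graph with graph distance $\dist$. The Wasserstein distance $W_1(\mu,\nu)$ of two probability measures on $V$ is the least expected distance under a coupling of $\mu$ and $\nu$. For $\tau\in[0,1]$, let $\mu_x^\tau$ put mass $\tau$ on $x$ and mass $\frac{1-\tau}{d}$ on each neighbor of $x$.

\begin{definition}[Lin--Lu--Yau curvature \cite{LLY11}]
The curvature of an edge $xy$ is
\[
\kappa(x,y):=\lim_{\tau\to1}\frac{1-W_1(\mu_x^\tau,\mu_y^\tau)}{1-\tau}.
\]
\end{definition}

By the results of Bourne et al.\ \cite{BCLMP18} (see \cite[Section 2.1]{CLZ}),
\[
\kappa(x,y)=\frac1d\Bigl(d+1-\min_{\psi}\sum_{v\in N_x}\dist(v,\psi(v))\Bigr),
\]
where $\psi$ runs over the bijections $N_x\to N_y$. Each distance in the sum is $1$, $2$ or $3$. Hence, in an amply regular graph,
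\begin{equation}\label{eq:kappa}
\frac{2+\alpha-2\delta(x,y)}{d}\leq\kappa(x,y)\leq\frac{2+\alpha-\delta(x,y)}{d},
\end{equation}
with equality on the right if $G$ is strongly regular.

We call $(S,U)$ a \emph{separated pair} if $S\subseteq N_x$, $U\subseteq N_y$, and no edge joins $S$ to $U$. The deficiency form of Hall's theorem reads as follows.

\begin{theorem}[K\H{o}nig--Ore; see {\cite[Chapter 16]{BM08}}]\label{thm:Hall}
The maximum of $|S|+|U|$ over all separated pairs is $|N_x|+\delta(x,y)$.
\end{theorem}

\subsection{Strongly and amply regular graphs}

For an amply regular graph $G$ with parameters $(n,d,\alpha,\beta)$, we write throughout
\[
b:=d-\alpha-1\geq1,\qquad e:=\alpha-\beta+1,\qquad h:=d-\beta=b+e.
\]
The set $\Gamma_2(x)$ of vertices at distance $2$ from $x$ has $db/\beta$ elements. For an edge $xy$, let $P_{xy}:=\Gamma_2(x)\setminus N_y$. Then
\begin{equation}\label{eq:sizes}
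|\Delta_{xy}|=\alpha,\qquad|N_x|=|N_y|=b,\qquad p:=|P_{xy}|=\frac{bh}{\beta}.
\end{equation}
In particular, $p-b$ has the same sign as $d-2\beta$.

\begin{lemma}\label{lem:diam}
If $b<\beta$, then $G$ is strongly regular.
\end{lemma}

\begin{proof}
If $x,y,w,z$ is a shortest path from $x$ to $z$, then the $\beta$ common neighbors of $y$ and $z$ all lie in $N_y$.
\end{proof}

We need the following standard facts.

\begin{theorem}[see {\cite[Chapter 1]{BVM22}}]\label{thm:srg}
A strongly regular graph has exactly two adjacency eigenvalues besides the simple eigenvalue $d$, say $r\geq0$ and $-m<0$. They satisfy
\[
r-m=\alpha-\beta,\qquad rm=h,\qquad b=(r+1)(m-1),
\]
and they are integers if $\beta\neq\alpha+1$. If $\beta<d$, then the multiplicity $f$ of either of them satisfies the absolute bound $n\leq\frac12f(f+3)$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}, Theorem \ref{thm:examples}, and Corollary \ref{cor:complement}}\label{sec:main}

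Fix an edge $xy$ of an amply regular graph $G$, and abbreviate $\Delta:=\Delta_{xy}$, $P:=P_{xy}$ and $\delta:=\delta(x,y)$. For $v\in N_x$, let $\ell(v)$ be the number of its neighbors in $N_y$. We say that a vertex $w\notin\{v,v'\}$ \emph{splits} the pair $\{v,v'\}$ if it is adjacent to exactly one of $v$ and $v'$. Part (i) of the next lemma is from \cite{CLZ}.

\begin{lemma}\label{lem:count}
\leavevmode
\begin{itemize}
\item[(i)] A vertex $v\in N_x$ has $\beta-1-\ell(v)=\alpha-e-\ell(v)$ neighbors in $\Delta$, $\ell(v)+e$ neighbors in $N_x$, and $b-\ell(v)$ neighbors in $P$. In particular,
\begin{equation}\label{eq:ell}
\max\{-e,\,b-p\}\leq\ell(v)\leq b-1-e.
\end{equation}
\item[(ii)] For distinct $v,v'\in N_x$, the symmetric difference $\Gamma(v)\triangle\Gamma(v')$ has size $2(b+1)$ if $vv'\in E$, and size $2h$ otherwise. Hence at least $2\min\{b,h\}$ vertices split $\{v,v'\}$.
\end{itemize}
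\end{lemma}

\begin{proof}
The vertex $v$ has $\beta$ neighbors in $\Gamma(y)$, one of which is $x$. It has $\alpha$ neighbors in $\Delta\cup N_x$, and $b$ in $\Gamma_2(x)=N_y\cup P$. This gives (i). Part (ii) holds because $\dist(v,v')\leq2$.
\end{proof}

The main step is to exclude large obstructions to a perfect matching.

\begin{lemma}\label{lem:key}
Suppose that $d\leq2\beta$, and that $e\leq0$ or $b\geq2e+6$. Then there is no separated pair $(S,U)$ with $|S|+|U|=b+1$ and $|S|,|U|\geq2$.
\end{lemma}

\begin{proof}
Suppose that there is one. Exchanging $x$ and $y$ if necessary, we may assume $s:=|S|\leq|U|$. Put $T:=N_y\setminus U$, $t:=|T|=s-1$ and $\pi:=b-p\geq0$. Let $\ell$ be the average of $\ell(v)$ over $S$. By \eqref{eq:ell},
\begin{equation}\label{eq:range}
b\geq2t+1,\qquad\max\{-e,\pi\}\leq\ell\leq t.
\end{equation}
Every neighbor of a vertex of $S$, other than $x$, lies in $\Delta\cup N_x\cup T\cup P$. On average, a vertex of $S$ has $\ell+e$ non-neighbors in $\Delta$, $t-\ell$ non-neighbors in $T$, and $\ell-\pi$ non-neighbors in $P$.

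\medskip
\underline{Case 1:} $s=2$.

The pair $S$ is split by at most $2(e+1)$ vertices of $\Delta\cup T$, at most $2$ vertices of $P$, and at most $\min\{b-2,2(e+1)\}$ vertices of $N_x$. Therefore
\[
2\min\{b,b+e\}\leq2e+4+\min\{b-2,2e+2\}.
\]
This gives $b\leq2$ if $e\leq0$, and $b\leq2e+3$ if $e\geq1$. Both are impossible.

\medskip
\underline{Case 2:} $s=3$.

We count the splittings of the three pairs in $S$. A vertex outside $S$ splits at most two pairs, and splits none if it is adjacent to all of $S$. A vertex of $S$ splits at most one pair. So $\Delta\cup T$ contributes at most $6(e+2)$, the set $N_x$ at most $2b-3$, and $P$ at most $2\min\{p,3\ell\}\leq\min\{2b,12\}$. Therefore
\[
6\min\{b,b+e\}\leq6e+2b+9+\min\{2b,12\}.
\]
If $e\leq0$, then $2b\leq9$, contrary to $b\geq5$. If $e\geq1$, then $4b\leq6e+21$, contrary to $b\geq2e+6$.

\medskip
\underline{Case 3:} $s\geq4$, that is, $t\geq3$.

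By \eqref{eq:range} we have $p>b/2$, and by hypothesis $h\leq3b/2$. Thus $\beta=hb/p=h+h\pi/p\leq h+3\pi$, and so
\begin{equation}\label{eq:alpha}
\alpha\leq b+2e-1+3\pi.
\end{equation}
Let $\phi(w):=|\Gamma(w)\cap S|/s$. By Lemma \ref{lem:count}(ii),
\begin{equation}\label{eq:lower}
\Psi:=\sum_{w\in V}\phi(w)(1-\phi(w))=\frac1{s^2}\sum_{\{v,v'\}\subseteq S}|\Gamma(v)\triangle\Gamma(v')|\geq\frac{t}{t+1}\min\{b+e,b+1\}.
\end{equation}
Only the sets $\Delta,N_x,T,P$ contribute to $\Psi$. Their sizes are $\alpha,b,t,b-\pi$, and the sums of $\phi$ over them are $\alpha-e-\ell$, $\ell+e$, $\ell$, $b-\ell$. On each of the four sets we apply
\[
\phi(1-\phi)\leq(1-2\theta)\phi+\theta^2
\]
with its own constant $\theta$. For each of the quadruples of constants $(\frac23,\frac13,1,\frac23)$, $(\frac23,\frac23,\frac23,\frac23)$ and $(\frac34,\frac12,1,\frac34)$, the terms in $\ell$ cancel. With \eqref{eq:alpha}, they give respectively
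\begin{align}
\Psi&\leq t+\frac{\alpha+2b+6e-4\pi}{9}\leq t+\frac{3b+8e-1}{9},\label{eq:I}\\
\Psi&\leq\frac{\alpha+5b+4t-4\pi}{9}\leq\frac{6b+2e+4t-1}{9},\label{eq:II}\\
\Psi&\leq t+\frac{\alpha+5b+8e-9\pi}{16}\leq t+\frac{6b+10e-1}{16}.\label{eq:III}
\end{align}

(a) Let $e\leq0$. Then \eqref{eq:lower} and \eqref{eq:I} give $(6t-3)b+(t-8)e\leq9t^2+8t-1$. Since $b\geq2t+1$, we obtain
\[
3t^2-8t-2+(t-8)e\leq0.
\]
The left side is affine in $e$, and $-t\leq e\leq0$. Its values at the two endpoints are $2t^2-2$ and $3t^2-8t-2$. Both are positive for $t\geq3$, a contradiction.

(b) Let $e\geq1$ and $t=3$. Since $2e\leq b-6$, the inequalities \eqref{eq:lower} and \eqref{eq:III} give $12(b+1)\leq11b+17$. This contradicts $b\geq8$.

(c) Let $e\geq1$ and $t\geq4$. Then \eqref{eq:lower} and \eqref{eq:II} give $9t(b+1)\leq(t+1)(6b+2e+4t-1)$, which rearranges to
\[
(2t-7)(b-2t-1)+(t+1)(b-2e-6)\leq0.
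\]
Both terms are non-negative. Hence $b=2t+1$ and $b=2e+6$, which is impossible by parity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume $d\leq2\beta$, so that $p\leq b$. We first prove the following claim: \emph{if $\delta\geq1$, then $H_{xy}$ has an isolated vertex, and if moreover $e\geq1$, then $G$ is strongly regular and $\delta=1$.}

Let $\delta\geq1$. By Theorem \ref{thm:Hall}, there is a separated pair with $|S|+|U|=b+1$. Whenever Lemma \ref{lem:key} applies, one of these two sets is a single vertex and the other is a whole side of $H_{xy}$, so that vertex is isolated. This settles the case $e\leq0$.

Let $e\geq1$. Then $b=h-e<\beta$, so $G$ is strongly regular by Lemma \ref{lem:diam}. By Theorem \ref{thm:srg}, $b=(e+m)(m-1)$ with an integer $m\geq2$.

If $m\geq3$, then $b\geq2e+6$ and Lemma \ref{lem:key} applies. If we had $\delta\geq2$, there would be a separated pair with $|S|+|U|=b+2$, and hence with $|S|,|U|\geq2$. Deleting a vertex from the larger set would contradict Lemma \ref{lem:key}.

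If $m=2$, then $b=e+2$. By \eqref{eq:ell}, applied to both sides, $H_{xy}$ has maximum degree at most $1$. Thus $\delta$ is the number of isolated vertices of $H_{xy}$ in $N_x$. By Lemma \ref{lem:count}(i), such a vertex is adjacent to all of $P$, to all but $e$ vertices of $\Delta$, and to all but one of the other vertices of $N_x$. A pair of such vertices would be split by at most $2e+2<2b$ vertices, contrary to Lemma \ref{lem:count}(ii). So $\delta=1$, and the claim is proved.

The claim and \eqref{eq:kappa} give (iii). To prove (i) and (ii), suppose that $\delta\geq1$. By the claim and symmetry, we may assume that $\ell(v)=0$ for some $v\in N_x$. Then \eqref{eq:ell} gives $e\geq0$ and $p\geq b$. In particular $d=2\beta$, which proves (i).

In the situation of (ii) we now have $e=0$, and $\beta\geq2$ because $G$ is not a cycle. Thus
\[
b=p=\beta=\alpha+1\geq2,\qquad\Gamma(v)=\{x\}\cup\Delta\cup P.
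\]
Take $v'\in N_x\setminus\{v\}$. It is at distance $2$ from $v$, and counting their common neighbors gives $\beta=1+(\beta-1-\ell(v'))+(b-\ell(v'))$. So $b$ is even.

Now take $z\in\Delta$, and write $B(\cdot)$ for balls of radius $2$. We have $B(x)=\Gamma(x)\cup\Gamma(y)\cup\Gamma(v)$, and $z$ is adjacent to $x$, $y$ and $v$. Hence $B(x)\subseteq B(z)$. All these balls have the same size, so $B(x)=B(z)$. The $\alpha$ neighbors of $z$ in $\Gamma(x)$ include $y$ and $v$, so at most $\alpha-2$ of them lie in $\Delta$. As $z$ also has $\alpha$ neighbors in $\Gamma(y)$, it has a neighbor $w\in N_y$.

Since $\Gamma(w)\subseteq B(z)=B(x)$, the $b$ neighbors of $w$ outside $\Gamma(y)\cup\{y\}$ lie in $N_x\cup P$. If $q$ of them lie in $N_x$, then $w$ has $\beta-1-q$ neighbors in $\Delta$ and $b-q$ in $P$. The vertices $v$ and $w$ are non-adjacent and have the common neighbor $z$. Therefore $\beta=(\beta-1-q)+(b-q)$, and $b$ is odd. This contradiction proves (ii).
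\end{proof}

We turn to the examples. Goethals and Seidel \cite{GS70} built strongly regular graphs from Steiner systems and Hadamard matrices. We use a variant with a distinguished parallel class, of the kind developed by Fickus and Jasper \cite{FJ19}. The point here is to choose the ingredients so that some $H_{xy}$ has an isolated vertex.

\begin{proof}[Proof of Theorem \ref{thm:examples}(i)]
\underline{Step 1:} a Steiner triple system on $2N+1$ points.

Let $X:=\mathbb F_N\setminus\{0\}$. Let $Y$ be a set of $N+2$ further points, divided into $R:=(N+2)/3$ groups of size $3$. The number $R$ is even and at least $6$, so the complete graph on the groups has a $1$-factorization. Each of its $R-1$ factors gives a spanning union of $R/2$ copies of $K_{3,3}$ on $Y$, which we split into three perfect matchings. This produces $N-1$ perfect matchings of $Y$, and we label them $F_a$, $a\in X$. The triples are
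\begin{itemize}
\item the sets $\{a,a',a+a'\}$ with distinct $a,a'\in X$;
\item the groups of $Y$;
\item the sets $\{a,u,u'\}$ with $a\in X$ and $uu'\in F_a$.
\end{itemize}
Any two points lie in exactly one triple, and each point lies in $N$ triples. Call a triple \emph{special} if it is a group of $Y$ or a multiplicative coset of $\mathbb F_4\setminus\{0\}$ in $X$. The special triples partition the points.

Fix $i,j\in X$ that are linearly independent over $\mathbb F_4$, and choose the labeling so that $F_i$ and $F_j$ come from the same factor. Let $L:=\{0,i,j,i+j\}$ and $\vartheta\in\mathbb F_4\setminus\mathbb F_2$. Among the $N/4-1$ additive cosets of $L$ other than $L$, choose $N/4-3$, including $\vartheta j+L$ and excluding $\vartheta i+L$. Let $\Phi$ consist of these cosets and of the $12$ points of two copies of $K_{3,3}$ in the factor that gave $F_i$ and $F_j$.

Then $|\Phi|=N$, $i,j\notin\Phi$, and every triple through $i$ or $j$ meets $\Phi$ in $0$ or $2$ points. So exactly $N/2$ triples through each of $i$ and $j$ meet $\Phi$. The special triple through $j$ meets $\Phi$, and the special triple through $i$ does not.

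\medskip
\underline{Step 2:} the graph.

For each point $a$, take a Hadamard matrix $C_a$ of order $N$ with columns indexed by the triples through $a$, such that the column of the special triple consists of ones. Two distinct rows agree in this column and in $N/2-1$ others. By permuting the other columns, we can arrange that
\begin{itemize}
\item the first two rows of $C_i$ differ exactly on the triples that meet $\Phi$;
\item the first two rows of $C_j$ agree exactly on the triples that meet $\Phi$.
\end{itemize}
Form an orthogonal sum of Euclidean spaces, with a line for each non-special triple and a plane for each special triple. For a non-special triple $B$, let the three vectors $\mathbf u_{a,B}$, $a\in B$, all equal one unit vector in its line. For a special triple $B$, let them be vectors in its plane with squared norm $2$ and mutual inner products $-1$. In both cases $\sum_{a\in B}\mathbf u_{a,B}\mathbf u_{a,B}^\top$ is $3$ times the projection onto the summand. The $N$ vectors \emph{over} a point $a$ are
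\[
\sum_{B\ni a}C_a(\nu,B)\,\mathbf u_{a,B},\qquad1\leq\nu\leq N.
\]
There are $N(2N+1)=n+1$ vectors in all, each of squared norm $N+1$. Two distinct vectors over the same point have inner product $1$. Vectors over distinct points $a,a'$ of a triple $B$ have inner product $\pm C_a(\nu,B)C_{a'}(\nu',B)$, with the minus sign exactly when $B$ is special.

The columns of each $C_a$ are orthogonal, so $\sum ww^\top=3NI$, where $w$ runs over all our vectors. Their Gram matrix therefore has eigenvalues $3N$ and $0$. Write it as $\Sigma+(N+1)I$. Then $\Sigma$ has zero diagonal and entries $\pm1$ elsewhere, and
\begin{equation}\label{eq:Seidel}
\Sigma^2=(N-2)\Sigma+nI.
\end{equation}

Let $o,x$ be the first two vectors over $i$, and let $y,v$ be the first two over $j$. For distinct vectors put $[w,w',w'']:=\Sigma_{ww'}\Sigma_{w'w''}\Sigma_{w''w}$. Define a graph $G$ on the vectors other than $o$ by joining $w$ and $w'$ when $[o,w,w']=1$.

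Negating some vectors changes neither the brackets nor \eqref{eq:Seidel}. To find the parameters of $G$, we may thus assume that $\Sigma_{ow}=1$ for all $w\neq o$. Deleting the row and column of $o$ then leaves $\Sigma'=2A-J+I$, where $A$ is the adjacency matrix of $G$ and $J$ is the all-one matrix. By \eqref{eq:Seidel},
\[
\Sigma'\one=(N-2)\one,\qquad\Sigma'^2+J=(N-2)\Sigma'+nI.
\]
So $G$ is regular of degree $d=(N-1)(N+2)$, and the eigenvalues of $A$ on $\one^\perp$ are $r=N-1$ and $-m=-(N+2)/2$. Hence $G$ is strongly regular with $\beta=d-rm=d/2$ and $\alpha=\beta+r-m=\beta+N/2-2$.

\medskip
\underline{Step 3:} an isolated vertex.

By the choice of $C_i$, we have $[o,x,w]=-1$ if and only if $w$ lies over $\Phi$. So $\Gamma_2(x)$ is the set of vectors over $\Phi$, and $x$ is adjacent to $y$ and $v$. By the choice of $C_j$, a vector $w$ not over $j$ satisfies $[y,v,w]=1$ if and only if it lies over $\Phi$. In particular $[o,y,v]=-1$, so $v\in N_x$ for the edge $xy$. For every $w\in\Gamma_2(x)$,
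\[
[o,y,w]\,[o,v,w]=[o,y,v]\,[y,v,w]=-1.
\]
Thus no vertex of $\Gamma_2(x)$ is adjacent to both $y$ and $v$, which means that $v$ is isolated in $H_{xy}$. Theorem \ref{thm:main}(iii) gives $\kappa(x,y)=\frac{1+\alpha}{d}$.
\end{proof}

The strongly regular graphs with parameters $(26,10,3,4)$ are known as Paulus graphs; see \cite{BVM22}. We describe one of them in a form that can be checked by hand.

\begin{proof}[Proof of Theorem \ref{thm:examples}(ii)]
Let $\zeta$ be a primitive complex cube root of unity, and consider the Hermitian matrix
\[
M=\begin{pmatrix}
0&1&-1&1&1&1&1\\
1&0&-1&\zeta&\zeta^2&\zeta&\zeta^2\\
-1&-1&-1&\zeta&\zeta^2&1&1\\
1&\zeta^2&\zeta^2&0&-1&\zeta^2&-\zeta^2\\
1&\zeta&\zeta&-1&0&-\zeta&\zeta\\
1&\zeta^2&1&\zeta&-\zeta^2&0&-\zeta\\
1&\zeta&1&-\zeta&\zeta^2&-\zeta^2&0
\end{pmatrix}.
\]
Take five vertices $x,y,v,y',v'$ and seven sets $O_i:=\{i\}\times\mathbb Z_3$, $1\leq i\leq7$. Join $(i,a)$ and $(j,a')$ if $M_{ij}=\zeta^{a'-a}$, or if $M_{ij}=-\zeta^k$ with $k\neq a'-a$ in $\mathbb Z_3$. The remaining edges are given by
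\begin{gather*}
\Gamma(x)=\{y,v,y',v'\}\cup O_1\cup O_2,\\
\Gamma(y)=\{x\}\cup O_1\cup O_4\cup O_5,\qquad\Gamma(v)=\{x\}\cup O_1\cup O_6\cup O_7,\\
\Gamma(y')=\{x\}\cup O_2\cup O_4\cup O_7,\qquad\Gamma(v')=\{x\}\cup O_2\cup O_5\cup O_6.
\end{gather*}
The group $\mathbb Z_3$ acts on this graph by translation. On the subspaces belonging to its two non-trivial characters, the adjacency matrix $A$ acts as $M$ and $\overline M$. On the invariant functions, it acts as the quotient matrix of the orbits $x,y,v,y',v',O_1,\dots,O_7$, which is
\[
Q=\left(\begin{array}{ccccc|ccccccc}
0&1&1&1&1&3&3&0&0&0&0&0\\
1&0&0&0&0&3&0&0&3&3&0&0\\
1&0&0&0&0&3&0&0&0&0&3&3\\
1&0&0&0&0&0&3&0&3&0&0&3\\
1&0&0&0&0&0&3&0&0&3&3&0\\ \hline
1&1&1&0&0&0&1&2&1&1&1&1\\
1&0&0&1&1&1&0&2&1&1&1&1\\
0&0&0&0&0&2&2&2&1&1&1&1\\
0&1&0&1&0&1&1&1&0&2&1&2\\
0&1&0&0&1&1&1&1&2&0&2&1\\
0&0&1&0&1&1&1&1&1&2&0&2\\
0&0&1&1&0&1&1&1&2&1&2&0
\end{array}\right).
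\]
Multiplying out, we find that $M^2+M=6I$, and that every row of $Q^2+Q-6I$ is $4$ times the vector of orbit sizes. Hence $A^2+A=6I+4J$, so the graph is strongly regular with parameters $(26,10,3,4)$. The common neighbors of $y$ and $v$ are $x$ and the vertices of $O_1\subseteq\Gamma(x)$. So $v$ is isolated in $H_{xy}$, and $\kappa(x,y)\leq\frac25<\frac12$ by \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complement}]
By Theorem \ref{thm:main}(i), we may assume $d\geq2\beta$. By \eqref{eq:sizes}, the complement $\overline G$ is then strongly regular with $\bar d=b+p$ and $\bar\beta=p\geq b$. If $d>2\beta$, then $p>b$, so $\bar d<2\bar\beta$ and Theorem \ref{thm:main}(i) applies to $\overline G$.

If $d=2\beta$, then also $\bar d=2\bar\beta$. From $\bar\beta=n-2d+\alpha$ and $\bar\alpha=n-2d+\beta-2$ we get $(\beta-\alpha)+(\bar\beta-\bar\alpha)=2$. Hence Theorem \ref{thm:main}(ii) applies to $G$ or to $\overline G$, unless that graph is a cycle. The only strongly regular cycle with $d=2\beta$ is the pentagon, which is self-complementary.
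\end{proof}

\section{Proof of Theorem \ref{thm:equal}, Theorem \ref{thm:general}, and Corollary \ref{cor:dense}}\label{sec:beyond}

We keep the notation $\Delta,P,\delta$ for a fixed edge $xy$. The asserted inequalities are clear if $\delta=0$, so we assume $\delta\geq1$. Theorem \ref{thm:main}(i) then gives $h\geq\beta$. By Theorem \ref{thm:Hall} and symmetry, we can fix a separated pair $(S,U)$ whose sizes $s,u$ satisfy $s+u=b+\delta$ and $s\leq u$. Put
\[
T:=N_y\setminus U,\quad t:=|T|,\quad D:=d-1=b+\alpha,\quad c:=\alpha-\beta,\quad h^*:=\max\{h,b+1\}.
\]
Then
\begin{equation}\label{eq:stu}
s=t+\delta,\qquad2u\geq b+\delta,\qquad D-s=u+\alpha-\delta.
\end{equation}

Our first lemma is a matching form of \eqref{eq:CHLZ}.

\begin{lemma}\label{lem:easy}
We have $(\beta-1)\delta\leq\alpha(\alpha-1)$.
\end{lemma}

\begin{proof}
There are $(\beta-1)s$ edges from $S$ to $T\cup\Delta$. A vertex of $T$ lies on at most $\beta-1$ of them, and a vertex of $\Delta$ on at most $\alpha-1$.
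\end{proof}

\begin{lemma}\label{lem:master}
Suppose that $\alpha\geq1$ and $\gamma:=\beta-1-|c|\alpha/u\geq0$. Then
\begin{equation}\label{eq:master}
\gamma^2s\leq\sigma\,\frac{D-s}{b}\left(\frac{Dt}{u}+\frac{\alpha h^*}{d}\right),\qquad\text{where }\sigma:=h+\min\Bigl\{\frac{c^2}{4},\,(|c|+1)s\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ be the adjacency matrix of $G$, and let $f:=\frac Ds\one_S-\one_{\Delta\cup N_x}$. Then $f$ has sum zero and $\|f\|^2=D(D-s)/s$. Any two vertices in the support of $f$ are at distance at most $2$, so
\[
\|Af\|^2=h\|f\|^2+c\langle f,Af\rangle.
\]
In particular, $\|Af-\frac c2f\|^2=(h+\frac{c^2}{4})\|f\|^2$. Let $a\leq\min\{s,\alpha\}$ be the average degree of the subgraph induced on $S$. Then $\langle f,Af\rangle=D^2a/s-d\alpha$. This is at least $-d(D-s)$, because $D-s\geq\alpha$, and at most $D^2a/s-Da\leq D(D-s)$. As $|c|\leq D$, it follows that
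\[
\|Af\|^2\leq h\|f\|^2+|c|\,d(D-s)\leq\bigl(h+(|c|+1)s\bigr)\|f\|^2.
\]
We can therefore choose $\xi\in\{0,c/2\}$ such that $F:=Af-\xi f$ satisfies
\begin{equation}\label{eq:Fupper}
\|F\|^2\leq\sigma D(D-s)/s.
\end{equation}

We now bound $\|F\|$ from below. Each vertex of $\Gamma(x)$ has $\alpha$ neighbors in $\Gamma(x)$ and $b$ in $\Gamma_2(x)$, so $F$ sums to zero over each of these two sets. A vertex of $N_x$ has $\beta-1$ neighbors in $\Delta\cup N_y$, and a vertex of $\Delta$ has $\alpha-1$. So the sum of $F$ over $\Delta\cup N_y$ is $-W$, where $W:=(c-\xi)\alpha$. Finally, $F=-(\beta-1)$ on $U$, since no edge joins $S$ to $U$. Writing $Z$ for the sum of $F$ over $P$, we obtain
\[
\sum_TF=u(\beta-1)-Z,\qquad\sum_\Delta F=Z-W,\qquad\sum_{N_x\cup\{y\}}F=W-Z.
\]
Define $\omega>0$ and a function $g$ by
\[
\frac1\omega=\frac1p+\frac1\alpha+\frac1{b+1},\qquad
g:=\one_T+\frac\omega p\one_P+\frac\omega\alpha\one_\Delta-\frac{\omega}{b+1}\one_{N_x\cup\{y\}}.
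\]
Then $\|g\|^2=t+\omega$ and $\langle F,g\rangle=u(\beta-1)-(1-\omega/p)W\geq u\gamma$. Since $g$ vanishes on $U$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Flower}
\|F\|^2\geq u(\beta-1)^2+\frac{u^2\gamma^2}{t+\omega}\geq\gamma^2\,\frac{u(b+\omega)}{t+\omega}.
\end{equation}
Moreover, by $t+u=b$ and \eqref{eq:sizes},
\[
\frac{t+\omega}{u(b+\omega)}=\frac1b\left(\frac tu+\frac{\omega}{b+\omega}\right),\qquad
\frac{b+\omega}{\omega}=\frac dh+\frac{bd}{\alpha(b+1)}\geq\frac{dD}{\alpha h^*}.
\]
Combining these with \eqref{eq:Fupper} and \eqref{eq:Flower} proves \eqref{eq:master}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
By Theorem \ref{thm:srg}, the eigenvalues other than $d$ are $\pm m$ for an integer $m\geq2$, and $h=b+1=m^2$. The adjacency matrix has trace zero, so $m$ divides $d$. Hence $\beta=d-m^2=\lambda m$ for a positive integer $\lambda$. By \eqref{eq:kappa}, we must show that $\delta\leq h/\beta=m/\lambda$.

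Suppose instead that $\lambda\delta\geq m+1$. Lemma \ref{lem:easy} gives $\delta\leq\beta$, which excludes $\lambda=1$. Theorem \ref{thm:main} excludes $\lambda\geq m$. So $2\leq\lambda<m$ and $\delta\geq2$. Lemma \ref{lem:master}, with $c=0$, becomes
\begin{equation}\label{eq:equal}
(\beta-1)^2s\leq\frac{hD(D-s)}{bu}\,t+\frac{h^2\beta(D-s)}{bd}.
\end{equation}

\underline{Case 1:} $m=3$.

Here $\beta=6$, $d=15$ and $b=8$, while $t\leq3$ and $s\geq t+2$ by \eqref{eq:stu}. Thus \eqref{eq:equal} implies
\[
25(t+2)\leq(12-t)\left(\frac{63t}{4(8-t)}+\frac{81}{20}\right).
\]
For $t=0,1,2,3$, the right side equals $48.6$, $69.3$, $93$, $121.5$, and is smaller than the left side each time.

\medskip
\underline{Case 2:} $m\geq4$.

Here $8\leq\beta<b\leq\beta^2/4-1$. By \eqref{eq:stu}, we have $(D-s)/u\leq1+2(\beta-2)/h$. So the coefficient of $t$ in \eqref{eq:equal} is at most
\[
\frac{(b+\beta)(b+2\beta-3)}{b}\leq b+5\beta-6\leq\frac{\beta^2}{4}+5\beta-7\leq(\beta-1)^2.
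\]
Also $D-s\leq D-\delta<d(\beta-1)/\beta$, because $\delta>d/\beta-1$. Since $s-t=\delta$, the inequality \eqref{eq:equal} now gives
\[
(\beta-1)\delta<\frac{h^2}{b}=m^2+1+\frac1b.
\]
On the other hand, $(\beta-1)\delta\geq(m-\frac1\lambda)(m+1)\geq m^2+\frac{m-1}{2}\geq m^2+\frac32$. This contradiction proves the lower bound.

\medskip
For the equality statement we use the construction of Wallis \cite{Wallis71} and Fon-Der-Flaass \cite{FDF02}. Take disjoint affine planes $V_0,\dots,V_{q+1}$ of order $q$. Index the $q+1$ parallel classes of $V_i$ by the numbers $j\neq i$, and let $\chi_{ij}:V_i\to\mathbb F_q$ be any map whose fibers are the lines of class $j$. For $i\neq j$, join $w\in V_i$ to $w'\in V_j$ if $\chi_{ij}(w)=\chi_{ji}(w')$. Two vertices in different planes have one common neighbor in each of the other $q$ planes. Two vertices in the same plane lie on exactly one line, which gives them $q$ common neighbors. So the graph is strongly regular with the stated parameters.

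Choose $x\in V_0$ and the maps $\chi_{0j}$ so that $\chi_{0j}(x)=0$ for all $j$. For $i\geq1$, choose distinct points $v_i,z_i$ on the line $\chi_{i0}=0$. They lie on different lines of every other class. We may therefore require, for $1\leq i<j$, that
\[
\chi_{ij}(v_i)=\chi_{ji}(z_j)=0,\qquad\chi_{ij}(z_i)=\chi_{ji}(v_j)=1.
\]
Then $x$ is adjacent to all $v_i$ and $z_i$, the $v_i$ are pairwise non-adjacent, and $v_i$ is adjacent to $z_j$ for $i\neq j$. Put $y:=v_1$. For $i\geq2$, the $q$ common neighbors of $y$ and $v_i$ are $x$ and the $z_j$ with $j\neq1,i$. None of them is in $N_y$. So $v_2,\dots,v_{q+1}$ are isolated in $H_{xy}$, and $\delta(x,y)\geq q=d/\beta-1$, as required.
\end{proof}

The hypothesis $\alpha=\beta$ cannot be omitted from Theorem \ref{thm:equal}.

\begin{example}\label{ex:Chang}
In the line graph of $K_8$, exchange edges and non-edges between the set $\{12,23,\dots,78,18\}$ and its complement. The result is one of the Chang graphs, which are strongly regular with parameters $(28,12,6,4)$; see \cite{BVM22}. For $x=13$ and $y=17$ we have
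\[
N_x=\{35,36,38,67,78\},\qquad N_y=\{57,27,47,23,34\},
\]
and the only edge of $H_{xy}$ joins $35$ and $57$. Thus $\delta(x,y)=4$, whereas $d/\beta-1=2$. The curvature of this edge is $\frac13$; compare \cite{CKKLMP20}.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Put $\eta:=(|c|+1)/\beta$, and suppose that $(1-16\eta)\beta\delta>h$. Then $1/\beta\leq\eta<1/16$, so $\alpha\geq1$ and $\rho:=\frac{1+\eta}{1-\eta}\leq\frac{17}{15}$. Lemma \ref{lem:easy} gives $\delta\leq(1+\eta)^2\beta$, and hence
\begin{equation}\label{eq:h}
\beta\leq h<(1-16\eta)(1+\eta)^2\beta^2\leq(1-14\eta)\beta^2.
\end{equation}
We have $\alpha\leq(1+\eta)\beta$ and $h^*-b\leq|c|+1\leq\eta h^*$. Therefore
\begin{equation}\label{eq:ratio}
\frac{\alpha h^*}{b}\leq\rho\beta,\qquad\frac\alpha b\leq\frac{\rho\beta}{h}\leq\frac{17}{15}.
\end{equation}

We estimate the three terms of \eqref{eq:master}. Since $u\geq b/2$, we have $\gamma\geq\beta-1-\frac{34}{15}|c|\geq(1-\frac52\eta)\beta>0$. So Lemma \ref{lem:master} applies, and $\gamma^2\geq(1-5\eta)\beta^2$. By \eqref{eq:stu}, \eqref{eq:h}, \eqref{eq:ratio} and $3\rho+2\rho^2\leq6$, the coefficient of $t$ is at most
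\begin{align*}
\Bigl(h+\frac{c^2}{4}\Bigr)\Bigl(1+\frac\alpha b\Bigr)\Bigl(1+\frac{2\alpha}{b}\Bigr)
&\leq\Bigl(h+\frac{c^2}{4}\Bigr)\Bigl(1+\frac{6\beta}{h}\Bigr)\\
&\leq h+6\beta+\frac74c^2\leq(1-7\eta)\beta^2.
\end{align*}
The remaining term is at most $(h+\eta\beta s)\rho\beta$. Dividing \eqref{eq:master} by $\beta^2$, we obtain
\[
(1-5\eta)s\leq(1-7\eta)t+2\eta s+\rho h/\beta.
\]
Thus $(1-7\eta)\beta\delta\leq\rho h$. As $1/\rho\geq1-2\eta$, this gives $(1-9\eta)\beta\delta\leq h$, contrary to our assumption.
\end{proof}

\begin{remark}
We have not optimized the constant $16$, and Theorem \ref{thm:general} says nothing when $|\alpha-\beta|+1\geq\beta/16$. We also do not know whether an amply regular graph with $\beta\geq\alpha+2$ can fail to have maximal curvature.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
By Theorem \ref{thm:main}(i), we may assume $2\beta\leq d\leq K\beta$. Then $n=1+d+db/\beta\leq(K+1)d$. By Theorem \ref{thm:srg}, both $r$ and $-m$ have multiplicity at least $\sqrt{n/2}$. The squares of all the eigenvalues sum to $nd$, so $r^2,m^2\leq d\sqrt{2n}$. For fixed $K$ and $d\to\infty$, it follows that $|\alpha-\beta|=|r-m|=O(d^{3/4})=o(\beta)$. Theorem \ref{thm:general} now gives $\delta\leq(1+o(1))(K-1)$. Since $\delta$ is an integer, $\delta\leq K-1$ for large $d$, and the corollary follows from the equality case of \eqref{eq:kappa}.
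\end{proof}

\end{document}
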